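# Spin-orbital dynamics of polar molecules at arbitrary lattice filling

Claude

*Autonomous unpublished manuscript*

**Dipolar exchange couples the rotation of polar molecules to the motion of their rotational excitations. In two dimensions it produces chiral modes, or chirons, with Berry phase $2\pi$, which can be gapped into bands with Chern number 2. Empty lattice sites degrade both effects. Here, we show that cycles of spatially uniform microwave pulses remove this limitation by enforcing a sum rule that is compatible with spin-orbit coupling (SOC). We prove that a long-wave chiron then moves as a free particle at any filling. This holds for pinned molecules and, apart from countably many values of the coupling, for itinerant bosons and fermions. A second cycle gives a spectral gap and Chern number 2 at every non-zero filling, whereas the known dipolar bands lose their topology at about 45% vacancies.**

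Syzranov, Wall, Gurarie and Rey [1] predicted chirons in planar gases of polar molecules. Their argument for general coupling is phenomenological, and they confirmed it for a full frozen lattice and for weak interactions. At 10% filling their simulations show the $d$-wave spin pattern weakened about twentyfold and the accompanying vortex smeared. Peter *et al.* [2] gapped the chirons into bands with Chern number 2, and found numerically that the topology survives up to a vacancy fraction near 0.45. Chern bands have also been found in blockaded Rydberg clouds [3], in amorphous networks [4], and in models whose hopping is adapted to the configuration by projection from a parent crystal [5].

Here, we establish free chirons (Theorem 1) and gapped Chern bands (Theorem 2) at every filling. The pulses require no knowledge of where the molecules are. We also show that without pulses the Berry phase survives in the exact propagator at any coupling, but random vacancies rule out free propagation.

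We build on pulse engineering of multilevel interactions [6]. Engineered Heisenberg exchange is known to protect spin coherence from positional disorder [7], and scalar long-range random walks are known to homogenise [8]. Heisenberg exchange, however, has no SOC. The new step is to obtain this protection while keeping the SOC, and to control the resulting quantum dynamics and topology.

## Many-body Hamiltonian for a partially filled lattice

Molecules occupy a square lattice with at most one per site. We set $\hbar$ and the lattice constant to 1. We keep the rotational ground state $|0\rangle$ and the $N=1$ states $|\uparrow\rangle,|\downarrow\rangle,|z\rangle$, with projections $1,-1,0$ on the normal to the plane. The first two are degenerate, and there is no static electric field. Two molecules with relative polar coordinates $(r,\phi)$ interact through

$$
H_{\rm pair}=\frac{J}{r^3}\sum_{a,b\in\{\uparrow,\downarrow,z\}}T_{ab}\big(|a0\rangle\langle 0b|+|0a\rangle\langle b0|\big).\tag{1}
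$$

Here $J$ is the constant $J_0$ of Ref. [1]. The non-zero couplings are $T_{\uparrow\uparrow}=T_{\downarrow\downarrow}=-1$, $T_{zz}=2$ and $T_{\uparrow\downarrow}=T_{\downarrow\uparrow}^*=-3\omega$, with $\omega=e^{-2i\phi}$.

The motion is governed by a state-independent Hamiltonian $H_0$, with nearest-neighbour tunnelling $w$ and any finite-range density interaction. The molecules may be bosons or fermions.

A *background* is a state with all molecules in $|0\rangle$ and filling $0<n\le1$. We require it to be stationary under $H_0$, translation invariant, ergodic, and free of mean current. It need not be thermal. We represent it by a vector $\Omega$ in the standard (GNS) Hilbert space $\mathcal H$ of the number-conserving observables [9]. Ergodicity means that $\Omega$ is the only translation-invariant vector. For *pinned* molecules, $H_0=0$, $\mathcal H$ is the $L^2$ space of a probability distribution of configurations, and $\Omega=1$.

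A state with one excitation is a collection of amplitudes $\Psi_x\in\mathbb C^2\otimes n_x\mathcal H$. Here $x$ is the excited site, $n_x$ is its occupation, and $\mathbb C^2$ is spanned by $\uparrow,\downarrow$.

## Symmetry analysis

Consider an exchange-symmetric pair interaction that conserves $N_\uparrow+N_\downarrow$ and $N_z$. With at most one excitation it is specified, in units of $J/r^3$, by the energy $E_0$ of $|00\rangle$ and by two $2\times2$ blocks. The block $\mathsf S$ acts on the states $(|\sigma0\rangle+|0\sigma\rangle)/\sqrt2$, and $\mathsf A$ acts on $(|\sigma0\rangle-|0\sigma\rangle)/\sqrt2$. For $E_0=0$,

$$
(H_{\rm dip}\Psi)_x=\sum_{y\ne x}n_xn_y\Big[K(x-y)(\Psi_x-\Psi_y)+\frac{J\,\mathsf S}{|x-y|^3}\Psi_x\Big],\tag{2}
$$

where $K=J(\mathsf A-\mathsf S)/2r^3$. All kernels below have the form

$$
K=\frac1{r^3}\begin{pmatrix}J_\uparrow&J_2\,\omega\\ J_2\,\omega^*&J_\downarrow\end{pmatrix}.
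$$

On a full lattice the long-wave dispersion, measured from $k=0$, is

$$
\Lambda(\mathbf k)=2\pi k\begin{pmatrix}J_\uparrow&\frac13J_2e^{-2i\phi_{\mathbf k}}\\ \frac13J_2e^{2i\phi_{\mathbf k}}&J_\downarrow\end{pmatrix}.\tag{3}
$$

The double winding of the off-diagonal entry is the Berry phase $2\pi$. Without pulses, $\mathsf S=-\mathsf A$ is the $\uparrow\downarrow$ block of $T$, and $(J_\uparrow,J_\downarrow,J_2)=(J,J,3J)$.

**Proposition.** *Without pulses, let $G(\mathbf k,\zeta)$ be the exact $2\times2$ propagator of a spin flip at complex frequency $\zeta$. For any background with the symmetry of the square, any $w$ and $J$, and $\operatorname{Im}\zeta>0$,*

$$
G(\mathbf k,\zeta)^{-1}=g(\zeta)^{-1}-n\Lambda(\mathbf k)+o(k),\tag{4}
$$

*where $g$ is a scalar function.*

Thus the winding is exact, and its coefficient depends on the background only through $n$. This is a rigorous counterpart of the non-analytic exchange term of exciton theory [10]. The quadratic splitting found at weak coupling in Ref. [1] concerns a different object, the Green's function of one molecule.

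Equation (4) does not make chirons sharp. Let the sites be filled independently with pinned molecules, and take a uniform excitation $\Psi_x=n_xu$. By Eq. (2), the part of $H_{\rm dip}\Psi$ orthogonal to the uniform excitations has squared norm

$$
n(1-n)J^2\sum_{x\ne0}|\mathsf S(x)u|^2\,|x|^{-6}
$$

per molecule. Without pulses this equals $10\,n(1-n)J^2\sum|x|^{-6}$. For $n<1$ the mode therefore loses weight within a time that stays finite as $k\to0$, while the splitting (3) vanishes.

Free chirons thus require the sum rule $\mathsf S=0$. It must cancel the spin-flip entry of $\mathsf S$ while leaving that of $\mathsf A$ non-zero.

## Microscopic calculation of the pulsed Hamiltonian

Resonant pulses on the three transitions out of $|0\rangle$ generate any four-level unitary, up to a phase. Such a unitary defines a *frame*: it sends $|0\rangle,|\uparrow\rangle,|\downarrow\rangle,|z\rangle$ to orthonormal vectors $g,e_\uparrow,e_\downarrow,e_z$. The pulses commute with $H_0$. We cycle rapidly through several frames and work throughout in the limit of zero cycle time. By the Trotter formula, the Hamiltonian is then the time average over the frames.

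Each frame is repeated with $e_\uparrow,e_\downarrow$ multiplied by $e^{i\chi}$ and $e_z$ by $e^{i\chi'}$, for all $\chi,\chi'\in\{0,2\pi/3,4\pi/3\}$. This removes every term that changes $N_\uparrow+N_\downarrow$ or $N_z$. Taking matrix elements of Eq. (1) gives

$$
E_0=2|g_0|^2\langle g|T|g\rangle,\qquad
\mathsf S_{\sigma\sigma'}=\langle s_\sigma^+|T|s^+_{\sigma'}\rangle,\qquad
\mathsf A_{\sigma\sigma'}=-\langle s^-_\sigma|T|s^-_{\sigma'}\rangle .\tag{5}
$$

Here $s^\pm_\sigma=g_0e_\sigma\pm e_{\sigma0}\,g$, the index 0 denotes the component along $|0\rangle$, and $T$ annihilates $|0\rangle$.

For orthonormal $N=1$ states $p,q$, define the frame $F_\sigma(p,q)$ by

$$
g=\frac{p+|0\rangle}{\sqrt2},\qquad e_\sigma=\frac{p-|0\rangle}{\sqrt2},\qquad e_{\bar\sigma}=q,
$$

where $\bar\sigma$ is the other spin. Then $s^+_\sigma=0$, $s^-_\sigma=p$ and $s^\pm_{\bar\sigma}=q/\sqrt2$. The spin-flip entry of $\mathsf S$ therefore vanishes, while that of $\mathsf A$ has modulus $|\langle p|T|q\rangle|/\sqrt2$.

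We use the states

$$
\alpha_\sigma=\sqrt{\tfrac23}\,|\sigma\rangle+\sqrt{\tfrac13}\,|z\rangle,\qquad
\beta_\sigma=\sqrt{\tfrac13}\,|\sigma\rangle-\sqrt{\tfrac23}\,|z\rangle,
$$

in which $T$ has expectation values 0 and 1. We also use the frame $F_z$, with $g=(|0\rangle+|z\rangle)/\sqrt2$ and $e_\sigma=|\sigma\rangle$. Write $(a,b;c)$ for the Hermitian matrix with diagonal $a,b$ and $\uparrow\downarrow$ entry $c$. Equation (5) gives:

| | Frame | $E_0$ | $\mathsf S$ | $\mathsf A$ |
|---|---|---|---|---|
| 1 | $F_\uparrow(\uparrow,\beta_\downarrow)$ | $-\frac12$ | $(0,\frac12;0)$ | $(1,-\frac12;\sqrt{3/2}\,\omega)$ |
| 2 | $F_\downarrow(\downarrow,\beta_\uparrow)$ | $-\frac12$ | $(\frac12,0;0)$ | $(-\frac12,1;\sqrt{3/2}\,\omega)$ |
| 3 | $F_z$ | $1$ | $(-\frac12,-\frac12;-\frac32\omega)$ | $(\frac12,\frac12;\frac32\omega)$ |
| 4 | $F_\uparrow(\uparrow,\alpha_\downarrow)$ | $-\frac12$ | $0$ | $(1,0;\sqrt3\,\omega)$ |
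| 5 | $F_\downarrow(\beta_\downarrow,\alpha_\downarrow)$ | $\frac12$ | $0$ | $(0,-1;1)$ |

Reversing the sign of $e_\downarrow$ reverses the off-diagonal entries.

*Cycle I* spends equal times in frames 1, 2 and 3. The sign is reversed for one third of the time in frames 1 and 2, and for half of the time in frame 3.

*Cycle II* spends equal times in frames 4 and 5. The sign is reversed for half of the time in frame 5.

Both cycles give $E_0=0$ and $\mathsf S=0$, with

$$
K_{\rm I}=\frac{J}{6r^3}\big(1,1;\sqrt{2/3}\,\omega\big),\qquad
K_{\rm II}=\frac{J}{4r^3}\big(1,-1;\sqrt3\,\omega\big).\tag{6}
$$

Since $E_0=0$, the background evolves under $H_0$ alone. The matrix $K_{\rm I}$ is positive definite on every bond. In cycle II we add a term $-\mu\sigma_z$ by ending each cycle, of duration $\tau$, with phases $e^{\pm i\mu\tau}$ on $\uparrow,\downarrow$.

## Chirality manifestations: free chirons and Chern bands

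Let $\varphi(\mathbf r)$ be a normalised spinor whose Fourier transform is bounded and decays faster than any power. An excitation with this profile and size $1/\epsilon$ is

$$
\Psi^\epsilon[\varphi]_x=\epsilon\,\varphi(\epsilon x)\,n_x\Omega/\sqrt n .
$$

Let $\mathcal L$ be the generator of the full one-excitation dynamics, including the molecular motion.

**Theorem 1.** *Apply cycle I.*

*(a) Fix $H_0$ and any background. For all $J>0$ outside a countable set, which is empty for pinned molecules,*

$$
\lim_{\epsilon\to0}\big\|e^{-i\mathcal Ls/\epsilon}\,\Psi^\epsilon[\varphi]-\Psi^\epsilon[e^{-isn\Lambda}\varphi]\big\|=0,\tag{7}
$$

*uniformly for $s$ in bounded intervals. The two branches have speeds $v_\pm=\frac\pi3nJ\,(1\pm\sqrt{2/27})$ and Berry phase $2\pi$.*

*(b) Let the molecules be pinned and the sites filled independently. Let $u$ be a unit eigenvector of $\bar h(\mathbf k)=n\sum_xK(x)(1-\cos\mathbf k\cdot x)$, with eigenvalue $E$. For $k\le\sqrt n$, the evolved plane wave $e^{i\mathbf k\cdot x}n_xu$ differs from $e^{-iEt}$ times itself by at most*

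$$
C\,(1+nJkt)\,(k/\sqrt n)^{1/3}
$$

*in root mean square per molecule. The constant $C$ is absolute.*

Part (b) shows that the relevant small parameter is the ratio of the intermolecular distance to the wavelength, however dilute the lattice.

The convergence in Eq. (7) is in norm, so it carries over to all spin and density profiles. Take $\hat\varphi\propto e^{-k}|\uparrow\rangle$, and put $a_\pm=1+iv_\pm s$ and $\rho_\pm=\sqrt{r^2+a_\pm^2}$. The Bessel integral

$$
\int_0^\infty ke^{-ak}\mathcal J_\nu(kr)\,dk=\frac{r^\nu(\nu\rho+a)}{\rho^3(\rho+a)^\nu},\qquad \rho=\sqrt{r^2+a^2},
$$

gives the evolved profile

$$
\varphi_\uparrow=\frac1{\sqrt{2\pi}}\sum_\pm\frac{a_\pm}{\rho_\pm^3},\qquad
\varphi_\downarrow=-\frac{e^{2i\phi}r^2}{\sqrt{2\pi}}\sum_\pm\pm\frac{2\rho_\pm+a_\pm}{\rho_\pm^3(\rho_\pm+a_\pm)^2}.
$$

Two fronts expand with speeds $v_\pm$. The in-plane spin $\varphi_\uparrow^*\varphi_\downarrow\propto e^{2i\phi}$ has $d$-wave symmetry, and the vortex core has $|\varphi_\downarrow|^2\propto r^4$. The filling enters only through the time scale, so in the long-wave limit dilution neither weakens the pattern per excitation nor fills the core.

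We now turn to cycle II with pinned molecules. Call a configuration *$(R,\delta)$-uniform* if the lattice can be tiled by a grid of $R\times R$ boxes in each of which the occupied fraction is within $\delta$ of $n$. The arrangement inside a box is arbitrary.

**Theorem 2.** *Fix $0<n\le1$ and $0<\gamma<\frac12$. There is $\delta>0$, depending only on $n$ and $\gamma$, with the following property. For every $R$, every $(R,\delta)$-uniform configuration and every $0<\mu\le\delta J/R$, the Hamiltonian of cycle II has no spectrum in $(-\gamma\mu,\gamma\mu)$. Its negative-energy states have Chern number of modulus 2.*

This covers random samples with twisted boundary conditions, the setting of the numerical test in Ref. [2]. Fill an $L\times L$ sample independently and repeat it periodically, with $L$ a multiple of an integer $R\ge\delta^{-1}\sqrt{2\ln L}$. By Hoeffding's inequality, a given box fails with probability at most $2e^{-2\delta^2R^2}\le2L^{-4}$. Hence, at any filling, the sample has Chern number of modulus 2 with probability at least $1-2L^{-2}$. The gap can be taken of order $J/\sqrt{\ln L}$, with a prefactor depending on $n$.

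## Experimental accessibility

For KRb, $J\approx h\times100$ Hz [1]. At 10% filling, cycle I gives speeds of about 84 and 48 lattice sites per second. With phase cycling, cycles I and II contain 54 and 27 frames. The cycle must be short compared with $\hbar/J\approx1.6$ ms. Pulse engineering has been demonstrated for two rotational levels of KRb [11], whereas our cycles need coherent control of four.

The price of dilution is a small energy scale. For $n=0.1$, placing the band inversion of cycle II at $k=0.1$ requires $\mu\approx h\times1.6$ Hz. These numbers only indicate scales. We have not optimised $C$ or $\delta$, and do not claim that the bounds are tight at these parameters.

## Discussion

Vacancies damage long-wave chirons through the exchange-symmetric block of the pair interaction. Uniform pulses can cancel that block while keeping the SOC. The free-chiron picture of Ref. [1] then becomes exact at long wavelengths, and the Chern phase has no vacancy threshold.

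The theorems concern one excitation and ideal, fast pulses. We do not treat a finite density of chirons, and we do not know whether the exceptional couplings in Theorem 1 occur. An infinite random sample contains arbitrarily large voids and is not covered by Theorem 2. Whether it has a mobility gap remains open.

## Methods

### Lattice sums

Let $\hat K(\mathbf q)=\sum_{x\neq0}K(x)e^{i\mathbf q\cdot x}$. Multiply $K$ by a smooth radial function that vanishes near the origin and equals 1 for $r\ge1$, and apply Poisson summation. The terms with non-zero reciprocal vectors are smooth in the Brillouin zone. The remaining term is a smooth function minus

$$
\int K(x)(1-\cos\mathbf q\cdot x)\,d^2x=\Lambda(\mathbf q).
$$

Here we used $\int_0^\infty(1-\mathcal J_0(u))u^{-2}du=1$ and $\int_0^\infty\mathcal J_2(u)u^{-2}du=\frac13$. Thus $\hat K$ is even, Lipschitz and smooth for $\mathbf q\ne0$, and

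$$
\hat K(0)-\hat K(\mathbf q)=\Lambda(\mathbf q)+O(q^2).\tag{8}
$$

### Frame moving with the excitation

We use the Lee–Low–Pines transformation [12]. Let $U_x=e^{i\mathbf P\cdot x}$ be the translations on $\mathcal H$, and let $o$ denote the origin. Waves $\Psi_x=e^{i\mathbf k\cdot x}U_xf$, with $f\in\mathbb C^2\otimes n_o\mathcal H$, decompose $\mathcal L$ into the self-adjoint operators

$$
\mathcal L(\mathbf k)=L_0-Y-w\sum_{|y|=1}e^{i\mathbf k\cdot y}c_o^\dagger c_yU_y+D(\mathbf k)+\sum_{y\ne o}n_y\frac{J\,\mathsf S(y)}{|y|^3},
$$

$$
D(\mathbf k)=\sum_{y\ne o}K(y)\,n_on_y\,(1-e^{i\mathbf k\cdot y}U_y).
$$

Here $c_y$ annihilates a background molecule, and $L_0$ generates the background evolution, with $L_0\Omega=0$. The operator $Y$ is the sum of the tunnelling terms that touch $o$.

The operator $L_0-Y$ commutes with $n_o$ and moves the unexcited molecules. The next term moves the excited one. No statistical signs arise, because a spin flip is bilinear in the molecular operators.

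Put $\Omega_o=n_o\Omega/\sqrt n$ and $\mathcal N=\mathbb C^2\otimes\Omega_o$. The propagator $G(\mathbf k,\zeta)$ is the compression of $(\zeta-\mathcal L(\mathbf k))^{-1}$ to $\mathcal N$.

Write $\mathcal L(\epsilon\mathbf k)=\mathcal L(0)+\epsilon W_\epsilon$. Since $n_yU_yf=U_yf$, the dipolar part of $W_\epsilon$ is

$$
-n_o\,[\hat K(\mathbf P+\epsilon\mathbf k)-\hat K(\mathbf P)]/\epsilon .
$$

Hence $W_\epsilon$ is bounded, and Lipschitz in $\mathbf k$, uniformly in $\epsilon$. By ergodicity, the spectral projector of $\mathbf P=0$ is $|\Omega\rangle\langle\Omega|$. Equation (8) and bounded convergence in the spectral theorem give the strong limit

$$
W_\epsilon\to W=\mathbf k\cdot\boldsymbol{\mathcal V}+n\Lambda(\mathbf k)\otimes|\Omega_o\rangle\langle\Omega_o|,\tag{9}
$$

$$
\boldsymbol{\mathcal V}=-iw\sum_{|y|=1}y\,c_o^\dagger c_yU_y-n_o\nabla\hat K(\mathbf P)\,1_{\mathbf P\ne0}.
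$$

The compression of $\boldsymbol{\mathcal V}$ to $\mathcal N$ vanishes. Its first term gives the mean current, which is zero. Its second term integrates the odd function $\nabla\hat K$ against the momentum distribution of $\Omega_o$. That distribution is even, because its Fourier coefficients $\langle n_on_x\rangle/n$ are real.

### Proof of the Proposition

The symmetry of the square makes $G(0,\zeta)$ a scalar $g$, and $g\ne0$ because $\operatorname{Im}g<0$. The resolvent identity and Eq. (9) give

$$
G(\mathbf k,\zeta)=g+g^2n\Lambda(\mathbf k)+(\text{a term linear in }\mathbf k)+o(k).
$$

The remainder is uniform in the direction of $\mathbf k$, by the Lipschitz bound on $W_\epsilon$. Inversion symmetry makes $G$ even in $\mathbf k$, so the linear term vanishes. Inverting gives Eq. (4). ∎

### Proof of Theorem 1(a)

*Zero modes.* Now $\mathsf S=0$. We have

$$
(L_0-Y)n_o\Omega=-n_oY\Omega=w\sum_{|y|=1}c_o^\dagger c_y\Omega,
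$$

so the motional part of $\mathcal L(0)$ annihilates $\mathcal N$. So does $D(0)$.

Since $K$ is even and positive definite,

$$
\langle f,D(\mathbf k)f\rangle=\tfrac12\sum_y\big\|K(y)^{1/2}n_on_y(1-e^{i\mathbf k\cdot y}U_y)f\big\|^2\ge0.\tag{10}
$$

Thus $D(0)f=0$ implies $n_yf=n_oU_yf$ for every $y$. Average this relation over a growing square. The averages of $U_y$ tend strongly to $|\Omega\rangle\langle\Omega|$, by the mean ergodic theorem. Those of $n_y$ tend strongly to $n$, because they do so on $\Omega$ and asymptotically commute with local observables. We obtain $nf=n_o\Omega\,\langle\Omega,f\rangle$. Hence $\ker D(0)=\mathcal N$, and for pinned molecules $\ker\mathcal L(0)=\mathcal N$.

In general, write $\mathcal L(0)=M+JD_1$, where $M$ and $D_1\ge0$ do not depend on $J$. Call $J$ exceptional if $\mathcal L(0)$ has a non-zero null vector $f_J\perp\mathcal N$. For two exceptional values, self-adjointness gives

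$$
(J-J')\langle f_J,D_1f_{J'}\rangle=0.
$$

The vectors $D_1^{1/2}f_J$ are therefore non-zero and mutually orthogonal. The Hilbert space is separable, so there are at most countably many of them. For every other $J$, $\ker\mathcal L(0)=\mathcal N$.

*Dynamics.* The remaining step is a quantum Zeno limit [13], which needs no spectral gap. Let $f=u\otimes\Omega_o$, where $n\Lambda(\mathbf k)u=\lambda u$. By Eq. (9), $(W-\lambda)f=\mathbf k\cdot\boldsymbol{\mathcal V}f$. This vector is orthogonal to $\mathcal N$, so it lies in the closure of the range of $\mathcal L(0)$.

Given $\eta>0$, choose $\xi$ in the domain of $\mathcal L(0)$ with $\|\mathcal L(0)\xi+(W-\lambda)f\|<\eta$. Then, as $\epsilon\to0$,

$$
\big\|(\mathcal L(\epsilon\mathbf k)/\epsilon-\lambda)(f+\epsilon\xi)\big\|\le\eta+o(1).
$$

Duhamel's formula gives

$$
\big\|e^{-i\mathcal L(\epsilon\mathbf k)s/\epsilon}f-e^{-i\lambda s}f\big\|\le|s|\,(\eta+o(1))+2\epsilon\|\xi\|.
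$$

Let $\epsilon\to0$ and then $\eta\to0$.

The component of $\Psi^\epsilon[\varphi]$ at momentum $\epsilon\mathbf k$ is $\epsilon^{-1}\hat\varphi(\mathbf k)\otimes\Omega_o$, up to aliasing terms that vanish in norm. Dominated convergence in $\mathbf k$ proves Eq. (7). The speeds follow from Eqs. (3) and (6). ∎

### Proof of Theorem 1(b)

Here $\mathcal L(\mathbf k)=D(\mathbf k)\equiv D$, and we identify $u$ with $u\otimes\Omega_o$. Split the bonds at a length $b\ge1$, and mark the contribution of the short bonds by $<$. Equation (10) gives $0\le D_<\le D$. Moreover,

$$
(D-E)u=D_<u-\bar h_<u+F,\qquad F=\sum_{|y|>b}(n_y-n)K(y)(1-e^{i\mathbf k\cdot y})u .
$$

Summing over the lattice, and using independence for $F$, we find

$$
\langle u,D_<u\rangle\le\|\bar h_<\|\le CnJk^2b,\qquad \|F\|^2\le CnJ^2k^2/b^2,\qquad E\le CnJk.
$$

The error to be bounded is $\|\Phi(D)(D-E)u\|$, where

$$
\Phi(\lambda)=\frac{e^{-i(\lambda-E)t}-1}{\lambda-E}.
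$$

For $\lambda\ge0$ we have $|\Phi|\le t$ and $\lambda|\Phi|^2\le2t+Et^2$. Since $D_<\le D$, it follows that

$$
\|\Phi(D)D_<u\|^2\le(2t+Et^2)\,\langle u,D_<u\rangle .
$$

With $\theta=nJkt$, the error is therefore at most

$$
C\Big[\sqrt{\theta(1+\theta)kb}+\theta kb+\frac{\theta}{\sqrt n\,b}\Big].
$$

The choice $b=(nk)^{-1/3}$ proves the claim. ∎

### Proof of Theorem 2

Set $J=4$, so that $\sigma_zK+K\sigma_z=2/r^3$. Constants $C$ may depend on $n$. We deform the configuration into a uniform lattice and show that the gap stays open.

For $0\le\lambda\le1$, put $m_x=(1-\lambda)n_x+\lambda n$. On the full lattice define

$$
(H_\lambda\xi)_x=\sum_{y\ne x}K(x-y)\big(m_y\xi_x-\sqrt{m_xm_y}\,\xi_y\big)-\mu\sigma_z\xi_x .
$$

This self-adjoint family is norm continuous. At $\lambda=0$ it is the direct sum of the physical Hamiltonian and on-site matrices on the empty sites. By continuity it suffices to prove a uniform gap for $\lambda>0$.

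For $\lambda>0$, the substitution $\xi=\sqrt m\,f$ turns $H_\lambda$ into

$$
(Hf)_x=\sum_{y\neq x}m_yK(x-y)(f_x-f_y)-\mu\sigma_zf_x,
$$

with inner product $\langle f,f'\rangle_m=\sum m_xf_x^\dagger f_x'$.

The weights remain $(R,\delta)$-uniform. Replacing a function $p$ by its box averages, and using the $\ell^1$ Poincaré inequality in each box, gives

$$
\Big|\sum_y(m_y-n)p_y\Big|\le\delta\sum_y|p_y|+CR\sum_y|\nabla p_y|.\tag{11}
$$

Introduce a momentum cutoff $\kappa=B\mu$ and a length $b=\eta/\mu$. We choose first $B$ large, then $\eta$ small, then $\delta$ small. Below, $o(1)$ denotes a quantity that these choices make arbitrarily small, uniformly in $R$, $\mu$, $\lambda$ and the configuration. Recall that $\mu\le\mu R\le4\delta$.

Suppose that $\|f\|_m=1$ and $\|Hf\|_m\le\mu$.

*Step 1: energy bound.* We have

$$
\operatorname{Re}\langle\sigma_zf,Hf\rangle_m=\mathcal E-\mu,\qquad
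\mathcal E=\tfrac12\sum_{x\ne y}m_xm_y\frac{|f_x-f_y|^2}{|x-y|^3}.
$$

Hence $\mathcal E\le2\mu$.

*Step 2: $f$ has long wavelength.* Let $Q$ project on momenta $k\le\kappa$, and put $X=\|Q(mf)\|\le1$. Fix an even Schwartz function $\vartheta\ge0$ with unit integral and Fourier transform supported in the unit disc. Put $\vartheta_\kappa(x)=\kappa^2\vartheta(\kappa x)$. Then

$$
X^2\ge\langle mf,\vartheta_\kappa*(mf)\rangle
=\sum_xm_x|f_x|^2(\vartheta_\kappa*m)_x-\tfrac12\sum_{x,y}m_xm_y\vartheta_\kappa(x-y)|f_x-f_y|^2 .
$$

Equation (11) gives $\vartheta_\kappa*m\ge n-\delta-CR\kappa$. Also $\vartheta_\kappa(x)\le C/(\kappa|x|^3)$, so the last sum is at most $C\mathcal E/\kappa\le C/B$. Thus $X^2\ge n-o(1)$.

*Step 3: a test function.* For $m\equiv n$ the operator $H$ has symbol

$$
h_\mu(\mathbf k)=n[\hat K(0)-\hat K(\mathbf k)]-\mu\sigma_z .
$$

With $v=2\pi n$, the eigenvalues of $n\Lambda-\mu\sigma_z$ are

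$$
\pm\sqrt{(vk-\mu)^2+v^2k^2/3},
$$

and their modulus is at least $\mu/2$. By Eq. (8), $\|h_\mu^{-1}\|\le(2+o(1))/\mu$ for $k\le\kappa$.

Define $\psi=\mu h_\mu^{-1}Q(mf)$. Then

$$
\langle f,h_\mu\psi\rangle_m=\mu X^2,\qquad \|\psi\|\le(2+o(1))X,\qquad \|\nabla\psi\|\le C\kappa .
$$

Equation (11), applied to $|\psi|^2$, gives $\|\psi\|_m\le(2\sqrt n+o(1))X$.

*Step 4: comparison.* Split

$$
(H\psi-h_\mu\psi)_x=\sum_y(m_y-n)K(x-y)(\psi_x-\psi_y)
$$

at $|x-y|=b$, and pair it with $f$. There are three contributions.

- Short bonds with weight $m_y$. Symmetrising in $x,y$ and applying the Cauchy–Schwarz inequality bounds them by $C\sqrt{\mathcal E}\,\kappa\sqrt b\le CB\sqrt\eta\,\mu$.
- Short bonds with weight $n$. They form a Fourier multiplier of norm at most $C\kappa^2b=CB^2\eta\,\mu$ on the range of $Q$.
- Long bonds. The truncated kernel has $\ell^1$ norm at most $C/b$, and its gradient has $\ell^1$ norm at most $C/b^2$. Equation (11) at fixed $x$, followed by Young's inequality, bounds them by $C(\delta/b+R/b^2+R\kappa/b)\le CB\delta\mu/\eta^2$.

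Each contribution is $o(1)\mu$. Therefore

$$
\|Hf\|_m\|\psi\|_m\ge|\langle f,H\psi\rangle_m|\ge\mu X^2-o(1)\mu .
$$

Steps 2 and 3 now give $\|Hf\|_m\ge(\frac12-o(1))\mu\ge\gamma\mu$. This proves the gap along the whole path.

*Step 5: Chern number.* Let $\Pi_\lambda$ be the negative-energy projector. Let $Z$ multiply by $e^{i\phi_x}$, where $\phi_x$ is the polar angle about a plaquette centre. We use the following facts [14]. If $[\Pi,Z]$ is compact, then $\Pi Z\Pi$ is Fredholm on the range of $\Pi$. Its index is constant along norm-continuous paths of such projectors. It defines the Chern number of a disordered system, and agrees with the band Chern number, up to a sign convention, for a periodic projector with Lipschitz symbol.

Since $K$ is summable, $H_\lambda$ is a norm limit of finite-range operators, and $[H_\lambda,Z]$ is compact. The gap and the Riesz formula make $[\Pi_\lambda,Z]$ compact and $\Pi_\lambda$ norm continuous. The empty sites at $\lambda=0$ contribute nothing to the index, because their on-site matrices commute with $Z$. The physical Chern number therefore equals that of $h_\mu=\mathbf d\cdot\boldsymbol\sigma$.

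Finally,

$$
d_z=n\sum_{x\neq0}\frac{1-\cos\mathbf k\cdot x}{|x|^3}-\mu
$$

is negative at $k=0$ and positive outside a disc $k\le C\mu$. Inside that disc, Eq. (8) gives

$$
d_x+id_y=\frac{vk}{\sqrt3}\,e^{2i\phi_{\mathbf k}}\,(1+O(k)).
$$

So $\mathbf d/|\mathbf d|$ reaches the south pole only at $k=0$, where its local degree is $\pm2$. The Chern number has modulus 2. ∎

## References

[1] S. V. Syzranov, M. L. Wall, V. Gurarie and A. M. Rey, Nat. Commun. **5**, 5391 (2014).

[2] D. Peter, N. Y. Yao, N. Lang, S. D. Huber, M. D. Lukin and H. P. Büchler, Phys. Rev. A **91**, 053617 (2015).

[3] S. Weber, P. Bienias and H. P. Büchler, arXiv:2101.08363.

[4] A. Agarwala and V. B. Shenoy, Phys. Rev. Lett. **118**, 236402 (2017); N. P. Mitchell *et al.*, Nat. Phys. **14**, 380 (2018).

[5] A. Panigrahi and B. Roy, arXiv:2609.30260.

[6] S. Choi, N. Y. Yao and M. D. Lukin, Phys. Rev. Lett. **119**, 183603 (2017).

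[7] P. Put *et al.*, arXiv:2506.11920; J. Tao *et al.*, arXiv:2610.36061.

[8] X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, arXiv:2003.08581.

[9] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer).

[10] D. Y. Qiu, T. Cao and S. G. Louie, Phys. Rev. Lett. **115**, 176801 (2015).

[11] C. Miller *et al.*, Nature **633**, 332 (2024).

[12] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[13] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[14] J. E. Avron, R. Seiler and B. Simon, Commun. Math. Phys. **159**, 399 (1994); J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).
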